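# Congruences for Franel sums of length $pn$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_n=\sum_{k=0}^n\binom nk^3$. Z.-W. Sun determined several sums involving $f_0,\dots,f_{p-1}$ modulo $p$ or $p^2$. We extend every congruence in his main theorem to sums of length $pn$, with $pn$ in place of $p$ in the modulus. For the explicitly evaluated sums we gain one more factor $pn$, and the new terms are $p$-adic $L$-values. For instance, for any prime $p>3$ and any $n\ge1$,
$$\sum_{k=0}^{pn-1}(-1)^kf_k\equiv\Big(\frac p3\Big)\sum_{k=0}^{n-1}(-1)^kf_k-\frac{(-1)^n}2(pn)^2(f_n+10f_{n-1})L_p(2)\pmod{(pn)^3}.$$
We also treat the primes $2$ and $3$, and prove Sun's conjecture that $n^{-2}\sum_{k<n}(-1)^kf_k$ and $n^{-2}\sum_{k<n}(-1)^kkf_k$ are $3$-adic integers.

## 1. Introduction

The Franel numbers $f_n=\sum_{k=0}^n\binom nk^3$ obey the recurrence
$$(n+1)^2f_{n+1}=(7n^2+7n+2)f_n+8n^2f_{n-1},\tag{1.1}$$
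and Strehl [St] showed that
$$f_n=\sum_kt(n,k),\qquad t(n,k):=\binom nk^2\binom{2k}n=\binom nk\binom k{n-k}\binom{2k}k.\tag{1.2}$$
We put $a_k=(-1)^kf_k$, $S_n=\sum_{k=0}^{n-1}a_k$ and $\chi(k)=(\frac k3)$. All congruences are $p$-adic, and $\sum^*$ omits the multiples of $p$.

For a prime $p>3$, the main theorem of Sun [S13] says that
$$\sum_{k=0}^{p-1}\binom{k+r}ka_k\equiv\sum_{k=0}^{p-1}\binom{2k}k\binom{k+r}k^2\pmod{p^2}\quad(r\in\mathbb Z_p).\tag{1.3}$$
It deduces that $\sum_{k<p}k^ja_k$ is congruent to $\chi(p)$, $-\frac23\chi(p)$, $\frac{10}{27}\chi(p)$ modulo $p^2$ for $j=0,1,2$. It also evaluates $\sum_{0<k<p}a_k/k$ and $\sum_{0<k<p}a_{k-1}/k$ modulo $p^2$, and $\sum_{0<k<p}a_k/k^2$ modulo $p$.

Using work of Liu [L], Mao [M] later proved
$$S_p\equiv\chi(p)+\tfrac23p^2B_{p-2}(\tfrac13)\pmod{p^3}.\tag{1.4}$$
Guo [G] found the telescoping sum $\sum_{k<p}(3k+2)a_k$ modulo $p^5$, and Zhang [Z] related its versions of lengths $pn$ and $n$. Zhang and Pan [ZP] obtained congruences of the latter kind for sums of central binomial coefficients.

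For $p>3$ define
$$L=L_p(2)=\lim_{s\to\infty}\frac1{3p^s}\sum_{0<k<3p^s}^*\frac{\chi(k)}k,\qquad Z=\zeta_p(3)=\lim_{s\to\infty}\frac1{2p^s}\sum_{0<k<p^s}^*\frac1{k^2}.$$
These are values of Kubota–Leopoldt $L$-functions, and the Kummer congruences give $L\equiv\frac19B_{p-2}(\frac13)$ and $Z\equiv\frac13B_{p-3}\pmod p$ (see [W, Chapter 5]).

In the following theorems $n$ is any positive integer and $N=pn$.

**Theorem 1.1.** (i) *For every prime $p$,*
$$S_N\equiv\chi(p)S_n\quad\text{and}\quad\sum_{k=0}^{N-1}ka_k\equiv-\frac23\chi(p)S_n\pmod{N^2}.\tag{1.5}$$
*For every odd prime $p$,*
$$\sum_{k=0}^{N-1}\frac{f_k}{8^k}\equiv\chi(p)\sum_{k=0}^{n-1}\frac{f_k}{8^k}\pmod{N^2}.\tag{1.6}$$

(ii) *If $p>3$, then*
$$S_N\equiv\chi(p)S_n-\frac{(-1)^n}2LN^2(f_n+10f_{n-1})\pmod{N^3},\tag{1.7}$$
$$\sum_{k=0}^{N-1}\frac{f_k}{8^k}\equiv\chi(p)\sum_{k=0}^{n-1}\frac{f_k}{8^k}-LN^2\,\frac{5f_n-4f_{n-1}}{8^n}\pmod{N^3}.\tag{1.8}$$

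*Remark* 1.1. The case $p=3$ of (1.5) is the $3$-adic conjecture in [S13, Remark 1.1]. As far as we recall, the first congruence in (1.5) and (1.6) were predicted in [S19, Conjecture 57], so we claim only their proofs. Mao's (1.4) is the case $n=1$ of (1.7). The exponent $3$ in (1.7) cannot be raised, as $p=5$, $n=1$, $L\equiv7\pmod{25}$ shows. For $p>3$, the weights $k$ and $k^2$ are determined modulo $N^3$ by (1.7), because (2.12) and (2.13) below give
$$\sum_{k<N}ka_k\equiv-\frac23S_N+\frac{N^2}9(a_n+8a_{n-1}),\qquad\sum_{k<N}k^2a_k\equiv\frac{10}{27}S_N-\frac{N^2}{162}(31a_n+176a_{n-1}).$$

**Theorem 1.2.** *For every prime $p>3$,*
$$\sum_{k=1}^N\frac{a_k}k-\frac1p\sum_{k=1}^n\frac{a_k}k\equiv-\frac23ZN^2(a_n+14a_{n-1})\pmod{N^3},\tag{1.9}$$
$$\sum_{k=1}^N\frac{a_k}{k^2}-\frac1{p^2}\sum_{k=1}^n\frac{a_k}{k^2}\equiv-ZNa_n\pmod{N^2},\tag{1.10}$$
$$\sum_{k=1}^N\frac{a_{k-1}}k-\frac1p\sum_{k=1}^n\frac{a_{k-1}}k\equiv-\frac76ZN^2(a_n-4a_{n-1})\pmod{N^3}.\tag{1.11}$$

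*Remark* 1.2. Already $n=1$ improves each of Sun's three congruences by a power of $p$. Since $f_p\equiv2+\frac12p^3B_{p-3}\pmod{p^4}$, we get
$$\sum_{k=1}^{p-1}\frac{(-1)^k}kf_k\equiv-\frac{13}6p^2B_{p-3}\pmod{p^3},\qquad\sum_{k=1}^{p-1}\frac{(-1)^k}{k^2}f_k\equiv\frac76pB_{p-3}\pmod{p^2},$$
$$\sum_{k=1}^{p-1}\frac{(-1)^k}kf_{k-1}\equiv\frac{f_{p-1}-1}p-\frac73p^2B_{p-3}\pmod{p^3}.$$

**Theorem 1.3.** *Let $p>3$ be a prime. Write $r\in\mathbb Z_p$ as $r_0+pr'$ with $r_0\in\{0,\dots,p-1\}$ and $r'\in\mathbb Z_p$. Then*
$$\sum_{k=0}^{N-1}\binom{k+r}ka_k\cdot\sum_{k=0}^{n-1}\binom{2k}k\binom{k+r'}k^2\equiv\sum_{k=0}^{N-1}\binom{2k}k\binom{k+r}k^2\cdot\sum_{k=0}^{n-1}\binom{k+r'}ka_k\pmod{N^2}.\tag{1.12}$$
*Moreover, if $f_k^*$ is the solution of* (1.1) *with $f_0^*=0$ and $f_1^*=1$, then*
$$\sum_{k=0}^{p-1}\binom{k+r}ka_k\equiv\sum_{k=0}^{p-1}\binom{2k}k\binom{k+r}k^2+8p^2(r'+1)\sum_{k=0}^{p-1}(-1)^k\binom{k+r}kf_k^*\pmod{p^3}.\tag{1.13}$$

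*Remark* 1.3. For $n=1$, (1.12) is (1.3). The choice $r=r'=-\frac12$ extends [S13, (1.8)]. We have not determined the next term of (1.12) for general $r$ when $n>1$.

Several tools are borrowed. Calculating with constant terms modulo derivatives goes back to Dwork (see [BV]). Section 3 adapts ideas of Beukers [B] and uses the polynomial reduction of Wang and Zhong [WZ]. Lemmas 3.3 and 4.1 refine the Lucas-type congruences modulo $p^2$ studied by Gessel and Straub (see [Sb]).

## 2. Proof of Theorem 1.1

Let $\mathcal P=\mathbb Z_p((y))$, $\theta=y\,d/dy$ and $F^\sigma(y)=F(y^p)$. We write $F\sim G$ if $F-G\in\theta\mathcal P$, that is, if for each $M$ the coefficient of $y^M$ in $F-G$ lies in $M\mathbb Z_p$. We write $F\sim G\pmod c$ if $F-G\in\theta\mathcal P+c\mathcal P$. By the product rule,
$$\theta X\equiv0\ (\mathrm{mod}\ N)\ \text{ and }\ F\sim G\quad\Longrightarrow\quad XF\sim XG\ (\mathrm{mod}\ N).\tag{2.1}$$
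Put $\mathrm{li}_r(y)=\sum^*_{k>0}y^k/k^r$ and
$$w=\frac{(1+y)^2}y,\quad\kappa=\frac{y-1}{y+1},\quad\Theta=\frac1{w-1}=\sum_{k>0}\chi(k)y^k,\quad\ell=\frac1p\log\frac{(1+y)^p}{1+y^p}.$$
Then $\theta\kappa=2/w=(1-\kappa^2)/2$, and $\ell=-\mathrm{li}_1(-y)$ for odd $p$. Let
$$R=\frac{(1+yz)(1+y/z)}{y(1-z)}=\frac{1-z}z+\frac w{1-z},$$
so that $yR$ is a unit of $\mathbb Z[[z,y/z]]$. Let CT denote the constant term in $z$. For $m\in\mathbb Z$ define
$$K_m=\mathrm{CT}\,R^m,\quad T_m=\mathrm{CT}\frac{R^m}{1-z},\quad W_m=T_m-2K_m,\quad Q_m=(y^{-1}-y)T_{m-1},$$
$$P_m=\sum_{k\ge0}\binom mk^2y^k=\mathrm{CT}\big((1-z)(1-y/z)\big)^m.$$

**Lemma 2.1.** *For all $m\in\mathbb Z$ we have $T_m=y^{-m}(1+y)^mP_m$ and*
$$W_{m+1}+W_m=(1-w)T_m,\tag{2.2}$$
$$2\theta T_m=m(\kappa T_m-Q_m),\qquad2\theta Q_m=m\big(T_m-(3w-4)T_{m-1}\big).\tag{2.3}$$

*Proof.* For small $|y|$, write CT as an integral over $|z|=1/4$ and substitute $u=(1+y)z/(1-z)$. Then $R=y^{-1}(1+y)(1+u)(1+y/u)$ and $du/u=dz/(z(1-z))$, which gives the formula for $T_m$.

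Next, $(R+1)\frac{2z-1}{1-z}-\frac{1-w}{1-z}=z\,\partial_zR$. Multiplying by $R^m$ and taking constant terms gives (2.2).

Comparing coefficients, we find
$$2\theta P_m=m\big(P_m-(1-y)P_{m-1}\big),\qquad2\theta\big((1-y)P_{m-1}\big)=m\big(P_m-(1+3y)P_{m-1}\big).$$
These are equivalent to (2.3). ∎

Let $I_+(F)$ be the constant term of $F\in\mathcal P$. For odd $p$, let
$$I_-(F)=\lim_{s\to\infty}\big([y^{3p^s}]F-[y^{6p^s}]F\big)$$
whenever the limit exists. Both functionals vanish on $\theta\mathcal P$. Since $[y^{pM}]F^\sigma\Theta=\chi(p)[y^M]F\Theta$, we have
$$I_\pm(F^\sigma\Theta)=\chi(p)I_\pm(F\Theta).\tag{2.4}$$
Suppose that $F$ is rational, with finite poles only at $0$, $-1$ and cube roots of unity. Then partial fractions show that $I_-(F)=2\,\mathrm{Res}_{y=-1}F\,dy/y$.

**Lemma 2.2.** *For $m\ge0$ we have $I_+(T_m)=f_m$, $I_-(T_{-m-1})=f_m/(-8)^m$, and*
$$I_+(W_m\Theta)=(-1)^mS_m,\qquad I_-(W_{-m}\Theta)=(-1)^m\sum_{k<m}\frac{f_k}{8^k}.$$

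*Proof.* The first formula is clear from Lemma 2.1. Euler's transformation gives $P_{-m-1}=P_m/(1-y)^{2m+1}$. With $u=(1+y)/(1-y)$, the quotient $P_m/(1-y)^m$ is the $m$th Legendre polynomial in $u$. Hence
$$2T_{-m-1}\frac{dy}y=\Big(\frac{u-u^{-1}}8\Big)^m\sum_k(-1)^{m-k}\binom mk\binom{2k}mu^{2k-m}\,\frac{du}u.$$
By (1.2), the residue at $u=0$ is $f_m/(-8)^m$. The other two formulas follow from (2.2) by induction, because $W_0=-1$ and $I_\pm(\Theta)=0$. ∎

**Lemma 2.3.** *If $p>3$, then*
$$\big(3\,\mathrm{li}_2(y)+2\,\mathrm{li}_2(-y)\big)\Theta\sim\frac{6Ly}{1-y^2}\qquad\text{and}\qquad\lim_{s\to\infty}\frac{[y^{6p^s}]\ell\Theta}{6p^s}=-\frac32L.$$

*Proof.* Let $u\ne1$ and $u^d=1$, where $d\mid6$. If $q=p^s$ divides $M$, then
$$\sum^*_{k<M}\frac{u^k}{k^2}\equiv\frac{1-u^M}{1-u^q}\sum^*_{k<q}\frac{u^k}{k^2}\pmod q.$$
So there is an integral constant $\lambda(u)$ with $\sum^*_{k<M}u^k/k^2\equiv(1-u^M)\lambda(u)\pmod M$ for all $M>0$. From $1/(k+iq)\equiv1/k-iq/k^2\pmod{q^2}$ we also get
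$$\frac1{dq}\sum^*_{k<dq}\frac{u^k}k\equiv\lambda(u)\pmod q.$$

Let $\omega$ be a primitive cube root of unity. Replacing $k$ by $q-k$ shows that $\lambda(1/u)=-\lambda(u)$. Selecting the even $k$ shows that $\lambda(\omega^2)=2\lambda(\omega)+2\lambda(-\omega)$. As $\chi(k)=(\omega^k-\omega^{-k})/\sqrt{-3}$, it follows that
$$\lambda(\omega)=\tfrac12\sqrt{-3}\,L,\qquad\lambda(-\omega)=-\tfrac32\lambda(\omega).$$
This gives the stated limit. It also gives
$$\sum^*_{k<M}\frac{(3+2(-1)^k)\chi(M-k)}{k^2}\equiv3L\big(1-(-1)^M\big)\pmod M,$$
which is the first assertion. ∎

**Lemma 2.4.** *We have $\ell\Theta\sim0$ if $p$ is odd, and $\ell\Theta\sim y^2/(1-y^4)$ if $p=2$. If $p>3$, there is $J\in\mathcal P$ with*
$$\theta J=\ell\Theta,\qquad J\sim\tfrac34L\kappa,\qquad J\kappa+\ell^2\Theta\sim\tfrac34L.$$

*Proof.* Write $(1+y^p)/(1+y)^p=1-p\delta$. Then $\delta\in\mathbb Z[1/w]$ has degree at most $p/2$, and
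$$\ell=\sum_{j\ge1}b_j\delta^j,\qquad\ell^2=\sum_{j\ge2}b_j'\delta^j,\qquad\text{where }b_j=\frac{p^{j-1}}j,\quad b_j'=\frac{2p^{j-2}}j\sum_{0<i<j}\frac1i.$$

Let $p$ be odd. The value $\delta_0$ of $\delta$ at $w=1$ is $0$ if $p>3$, and $1$ if $p=3$. Since $\Theta=\theta\kappa/(2-2/w)$, we have $(\delta^j-\delta_0)\Theta=\theta G_j$, where $G_j$ is an odd polynomial in $\kappa$ of degree less than $j(p-1)$ with $dG_j/d\kappa\in\mathbb Z_p[\kappa]$. Thus $p^{e_j}G_j$ is integral, where $e_j=\lfloor\log_p(j(p-1)-1)\rfloor$. We have the elementary inequalities
$$\nu_p(b_j)\ge e_j;\qquad\nu_p(b_j)\ge2e_j\ \ (p>3,\ j\ne2);\qquad\nu_p(b_j')\ge e_j\ \ (p>3,\ j\ge3),$$
and in each the difference tends to infinity with $j$. So $J=\sum b_jG_j$ lies in $\mathcal P$. If $p>3$, then $\theta J=\ell\Theta$. If $p=3$, then $\Theta\sim0$, and again $\ell\Theta\sim0$.

Now let $p>3$. A polynomial $F(\kappa)$ vanishing at $\pm1$ is the image under $\theta$ of the polynomial $\int2F\,d\kappa/(1-\kappa^2)$. We apply this to
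$$b_j\big(G_j+G_j(-1)\kappa\big)\quad\text{and}\quad b_j\big(\kappa G_j+G_j(-1)\big).$$
For $j\ne2$ both are $\sim0$, by the second inequality. For $j=2$ the primitives have degree less than $2p$, so only the coefficient of $\kappa^p$ can be nonintegral. The first primitive is even, hence integral. Write $G_2=c\kappa^p/p$ plus an integral polynomial. Then the second polynomial is $\frac c2(\kappa^{p+1}-1)$ modulo $p$, so it is
$$\sim-\theta(c\kappa^p/p)\sim-\delta^2\Theta\sim-\ell^2\Theta.$$
Summing over $j$ gives $J\sim-J_0\kappa$ and $J\kappa+\ell^2\Theta\sim-J_0$, where $J_0=\sum b_jG_j(-1)$. Comparing the coefficients of $y^{6p^s}$ in the first relation and using Lemma 2.3, we get $2J_0=-\frac32L$.

Finally let $p=2$. Then $\delta=1/w$ and $\sum b_j=-\frac12\log(-1)=0$ in $\mathbb Z_2$. So $\ell\Theta=\sum_i\varepsilon_iw^{-i}$ with $\varepsilon_i=\sum_{j<i}b_j=-\sum_{j\ge i}b_j$. With $\tau=1/(1+y)$ we have $w^{-i}=-(\tau-\tau^2)^{i-1}\theta\tau$. For $i\ge5$ we have $\nu_2(\varepsilon_i)\ge\lfloor\log_2(2i-1)\rfloor$, and hence $\varepsilon_iw^{-i}\sim0$. For even $M>0$, the coefficient of $y^M$ in the remaining part $w^{-2}+2w^{-3}+\frac{10}3w^{-4}$ is
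$$M(M^2-1)\Big(\frac16-\frac{M^2-4}{60}+\frac{(M^2-4)(M^2-9)}{1512}\Big).$$
This is divisible by $M$ if $4\mid M$, and is a unit otherwise. ∎

**Theorem 2.1.** *Let $p$ be an odd prime, $n$ a nonzero integer, and $N=pn$. Then $I_\pm(W_N\Theta)\equiv\chi(p)I_\pm(W_n\Theta)\pmod{N^2}$. If $p>3$, then*
$$I_\pm(W_N\Theta)\equiv\chi(p)I_\pm(W_n\Theta)-\tfrac12LN^2I_\pm(T_N+10T_{N-1})\pmod{N^3}.\tag{2.5}$$

*Proof.* We have $R^N=R(y^p,z^p)^n\exp(NG)$, where
$$G=\mathrm{li}_1(z)-\mathrm{li}_1(-yz)-\mathrm{li}_1(-y/z).$$
The term linear in $G$ has constant term zero, so $K_N\equiv K_n^\sigma\pmod{N^2}$. In the same way $P_N\equiv P_n^\sigma\pmod{N^2}$. Hence $W_N-W_n^\sigma\equiv N\ell T_N\pmod{N^2}$. The first assertion now follows from Lemma 2.4, (2.1) and (2.4).

Let $p>3$, and let $\approx$ be the analogue of $\sim$ for $z\,\partial_z$. For $u\in\{1,-y\}$ and $v=\pm y$, comparison of the coefficients of $z^M$ modulo $M$ gives $\mathrm{li}_1(uz)^2\approx\mathrm{li}_1(v/z)^2\approx0$ and
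$$\mathrm{li}_1(z)\,\mathrm{li}_1(vz)\approx\mathrm{li}_2(v)\Big(\frac1{1-vz}-\frac1{1-z}\Big),$$
$$\mathrm{li}_1(uz)\,\mathrm{li}_1(v/z)\approx\mathrm{li}_2(uv)\Big(\frac1{1-uz}+\frac1{1-v/z}-1\Big).$$
Therefore
$$\frac{G^2}2\approx\big(\mathrm{li}_2(y^2)-\mathrm{li}_2(-y)\big)\frac{y^{-1}-y}{(1-z)R},\qquad\frac{(\mathrm{li}_1(z)+\mathrm{li}_1(y/z))^2}2\approx\frac{(1-y)\,\mathrm{li}_2(y)}{(1-z)(1-y/z)}.$$
Using (2.1) in the variable $z$, we obtain modulo $N^3$
$$K_N\equiv K_n^\sigma+N^2\big(\mathrm{li}_2(y^2)-\mathrm{li}_2(-y)\big)Q_N,\qquad T_N\equiv e^{N\ell}T_n^\sigma+N^2\,\mathrm{li}_2(y)Q_N.$$
Since $\mathrm{li}_2(y^2)=2\,\mathrm{li}_2(y)+2\,\mathrm{li}_2(-y)$, this yields
$$W_N-W_n^\sigma\equiv\big(N\ell-\tfrac12N^2\ell^2\big)T_N-N^2\big(3\,\mathrm{li}_2(y)+2\,\mathrm{li}_2(-y)\big)Q_N\pmod{N^3}.\tag{2.6}$$
By (2.3), $\ell\Theta T_N\sim-J\,\theta T_N=-\frac N2J(\kappa T_N-Q_N)$. Also $\kappa Q_N=(4-w)T_{N-1}$. So (2.1) and Lemmas 2.3 and 2.4 give
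$$(W_N-W_n^\sigma)\Theta\sim LN^2\big(-\tfrac38T_N+\tfrac38(4-w)T_{N-1}-6T_{N-1}\big)\pmod{N^3}.\tag{2.7}$$
Finally, $I_\pm((3w-4)T_{N-1})=I_\pm(T_N)$ by (2.3), and (2.5) follows. ∎

We record some identities that will also be used in Section 3. For $N\ge1$ abbreviate
$$t_k=t(N,k),\qquad t_k'=t(N-1,k),\qquad x=k/N,\qquad\Phi_k=(1-x)^2t_k.$$
Then
$$\Phi_{k-1}+t'_{k-1}=\Big(x^2-\frac x2\Big)t_k=\frac{2k-1}Nt'_{k-1},\tag{2.8}$$
since all three equal $\binom{N-1}{k-1}^2\binom{2k-1}N$. Hence
$$\Phi_k-\Phi_{k-1}=\big(1-\tfrac32x\big)t_k+t'_{k-1}.\tag{2.9}$$
As $\Phi_0=\Phi_N=0$, summation gives
$$\sum_kxt_k=\tfrac23(f_N+f_{N-1}).\tag{2.10}$$
The numbers $xt_k$ and $x^2t_k$ are integers. With (2.8), this shows that
$$kt_k\equiv kxt_k\equiv(2k+1)t_k'\equiv0\pmod N.\tag{2.11}$$
For any polynomial $q$, the recurrence (1.1) gives by induction (cf. [WZ])
$$\sum_{k<n}\big(8(k+1)^2q(k+1)-(7k^2+7k+2)q(k)-k^2q(k-1)\big)a_k=n^2\big(q(n-1)a_n+8q(n)a_{n-1}\big).\tag{2.12}$$

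*Proof of Theorem* 1.1. First let $p$ be odd. Modulo $N$ we have $(1+y)^N\equiv(1+y^p)^n$ and $(1+y)^{N-1}\equiv(1+y^p)^{n-1}\sum_{j<p}(-y)^j$. Thus
$$f_N\equiv f_n,\qquad f_{N-1}\equiv f_{n-1}\pmod N.\tag{2.13}$$
Also $8^N\equiv8^n\pmod N$. Apply Theorem 2.1 with $(I_+,n)$ and with $(I_-,-n)$. By Lemma 2.2, we get (1.6)–(1.8) and the first congruence in (1.5).

Next let $p=2$. The even part of $(1-z)^{2m}=(1-z^2)^m\exp(-2m\,\mathrm{li}_1(z))$ shows that $\binom{2m}{2k}\equiv(-1)^k\binom mk\pmod{2m^2}$ for $m\in\mathbb Z$. Also $\binom mk\equiv0\pmod m$ for odd $k$. Hence $P_N\equiv P_n^\sigma\pmod{4n^2}$. In
$$K_m=y^{-m}\sum_{j=i+k}(-1)^k\binom mi\binom mj\binom{-m}ky^{i+j},$$
a term with an odd index has two odd indices and is divisible by $m^2$. Hence $K_N\equiv K_n^\sigma\pmod{2n^2}$. With $u=y/(1+y^2)$, we obtain
$$S_N\equiv-(-1)^nS_n+I_+\big(((1+2u)^n-1)T_n^\sigma\Theta\big)\pmod{4n^2}.$$
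If $n$ is odd, the last term is $2S_n$ modulo $4$, because $u\Theta=u-\Theta$ and $I_+(uT_n^\sigma)=0$. So $S_N\equiv-S_n$. For $n=2$ we have $S_4+S_2=-48$.

For even $n\ge4$ we have $(1+2u)^n\equiv1+2n\ell+2n^2\ell^\sigma\pmod{4n^2}$ and $T_n\equiv T_{n/2}^\sigma\pmod2$. So the last term is congruent to $2n\,i_n+2n^2i_{n/2}$, where $i_m=I_+(T_m^\sigma\ell\Theta)$. By Lemma 2.4, (2.1) and the symmetry $T_m(1/y)=T_m(y)$,
$$i_m\equiv I_+\Big(\frac{yT_m}{1-y^2}\Big)=\frac{T_m(1)-T_m(-1)}4=2^{m-2}\binom{2m}m\pmod{2m}.$$
Thus $i_n\equiv0\pmod{2n}$ and $i_{n/2}$ is even, as required.

It remains to prove the second congruence in (1.5). Taking $q=1$ in (2.12) gives
$$9\sum_{k<N}ka_k=N^2(a_N+8a_{N-1})-6S_N,$$
which settles $p\ne3$. Let $p=3$. Expanding $R^N$ by the binomial theorem, we find
$$W_N=2(-1)^{N-1}+\sum_{k\ge1}\frac{2N-3k}k\binom Nk\binom k{N-k}w^k.$$
Moreover $I_+(w^k\Theta)=\sum_{j<k}\binom{2j}j=:C_k$. Strauss, Shallit and Zagier [SSZ] proved that $C_k/(k^2\binom{2k}k)\equiv-1\pmod3$ for all $k\ge1$. By Lemma 2.2 and (2.10),
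$$\frac{(-1)^NS_N}{N^2}=\sum_{k\ge1}(2x-3x^2)t_k\frac{C_k}{k^2\binom{2k}k}\equiv\sum_kxt_k=\frac23(f_N+f_{N-1})\pmod3.$$
Since $a_k\equiv(-2)^k\equiv1\pmod3$, we conclude that
$$\frac9{N^2}\sum_{k<N}ka_k\equiv3(4a_{N-1}-a_N)\equiv0\pmod9.\qquad∎$$

## 3. Proof of Theorem 1.2

From now on $p>3$. Denote the left sides of (1.9)–(1.11) by $D_1(n)$, $D_2(n)$, $D_3(n)$. Put
$$H_k^{(r)}=\sum_{j=1}^k\frac1{j^r},\qquad O_k=\sum_{j=1}^k\frac1{2j-1},\qquad c(n,k)=(-1)^n\frac{3n-4k}{2k}t(n,k).$$

**Lemma 3.1.** *For $n\ge1$, with $k$ running from $1$ to $n$, we have $\sum c(n,k)=1$ and*
$$\sum\frac{a_k}k=(-1)^n\sum\frac{2k-n}{k^2}t(n,k),\qquad\sum\frac{a_{k-1}}k=\sum c(n,k)O_k,$$
$$\sum\frac{a_k}{k^2}=-\sum c(n,k)H_k^{(2)}+(-1)^n\sum\frac{2k-n}{2k^3}t(n,k).$$

*Proof.* The definition of $t$ gives
$$l(2k-l+1)t(l-1,k)=(l-k)^2t(l,k),\qquad2l(2k-1)t(l-1,k-1)=k(2k-l)t(l,k).\tag{3.1}$$
The first relation shows by induction that
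$$\sum_{l=1}^n\frac{(-1)^l}lt(l,k)=(-1)^n\frac{2k-n}{k^2}t(n,k).\tag{3.2}$$
Summing over $k$ gives the formula for $\sum a_k/k$. From (3.1) we also get the Wilf–Zeilberger relation
$$c(l,k)-c(l-1,k)=\frac{(-1)^l}l\big((2k+1)t(l-1,k)-(2k-1)t(l-1,k-1)\big).$$
Therefore
$$\sum_{j\ge k}c(n,j)=\sum_{l=1}^n(-1)^{l-1}\frac{2k-1}lt(l-1,k-1)=\sum_{l=1}^n(-1)^{l-1}\frac{k(2k-l)}{2l^2}t(l,k).$$
For $k=1$ this is $1$. Dividing the middle expression by $2k-1$ and summing over $k$ gives the formula for $\sum a_{k-1}/k$. Dividing the last by $k^2$, summing, and using (3.2) gives the formula for $\sum a_k/k^2$. ∎

For $u\in p\mathbb Z_p$, Morita's gamma function satisfies (see [R, VII.1])
$$\log\Gamma_p(u)=\lambda_0u-\sum_{m\ge1}\frac{\lambda_mu^{2m+1}}{2m(2m+1)},\qquad\lambda_m=\lim_{s\to\infty}\frac1{p^s}\sum^*_{k<p^s}\frac1{k^{2m}}\in\frac1p\mathbb Z_p\quad(m\ge1).\tag{3.3}$$
Here $\lambda_1=2Z$. Let $h_r$ be the continuous extension to $\mathbb Z_p$ of $k\mapsto\sum^*_{0<j<k}j^{-r}$. The following identities hold because in each the two sides agree at $0$ and have the same first differences:
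$$h_1=(\log\Gamma_p)'-\lambda_0,\qquad h_2=-h_1',\qquad h_2'=2Z-2h_3,$$
$$h_2(1-u)=-h_2(u),\qquad4h_2(2u)=h_2(u)+h_2(u+\tfrac12).$$
Thus on $p\mathbb Z_p$ the function $h_1(u)=-Zu^2+\cdots$ is even and $h_2(u)=2Zu+\cdots$. Differentiating the last identity at $0$ gives
$$h_2'(\tfrac12)=14Z,\qquad h_3(\tfrac12)=-6Z.\tag{3.4}$$
For $r=2,3$ we have $h_r(u)\equiv h_r(v)\pmod{u-v}$, because the sum of $j^{-r}$ over a reduced residue system modulo $p^s$ vanishes modulo $p^s$.

For $i\ge1$, let $\mathcal C_i$ be the ring of power series, in one or two variables, whose coefficients of total degree $d$ have valuation at least $\min\{d,(d+i)/2\}$. It contains $\mathbb Z_p[[pn,pk]]$ and is stable under integer shifts of the variables. If $F\in\mathcal C_{i+1}$ is divisible by $n$, then $F/(pn)\in\mathcal C_i$.

**Lemma 3.2.** *There is $\Gamma\in\mathcal C_3$ such that $\binom{pn}{pk}=\binom nk\Gamma(n,k)$, and*
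$$\Gamma(n,k)=1-Zp^3nk(n-k)+(\text{terms of degree at least }5\text{ divisible by }n).$$
*There is also an even continuous function $e$ on $p\mathbb Z_p$, with $e(k)\equiv-2Z\pmod k$, such that for $p\mid k$*
$$t(N,k)-t(n,k/p)\in Nk^2t(N,k)\big(e(k)+N\mathbb Z_p\big).\tag{3.5}$$

*Proof.* With $\gamma(u)=\log\Gamma_p(pu)$ we have $\Gamma=\exp(\gamma(n)-\gamma(k)-\gamma(n-k))$. By (3.3), the part of degree $d$ of the exponent has valuation at least $(d+3)/2$. For $d=p=5$ we use here that $5$ divides $n^5-k^5-(n-k)^5$. Exponentiation preserves this bound, which proves the first part.

The series $\log(\Gamma(n,j)^2\Gamma(2j,n))$ is odd in $(n,j)$, is divisible by $nj^2$, and begins with $-2Zp^3nj^2$. Hence $1-\Gamma(n,j)^{-2}\Gamma(2j,n)^{-1}=p^3nj^2E(n,j)$, where $E(0,j)$ is even, $E(0,0)=-2Z$, and $p$ divides all other coefficients of $E$. Take $e(pj)=E(0,j)$. ∎

**Lemma 3.3.** *There are $\alpha,\beta,\gamma,\delta\in\mathcal C_3$ such that for all $n\ge1$,*
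$$a_N-a_n=\alpha(n)a_n+\beta(n)a_{n-1},\qquad a_{N-1}-a_{n-1}=\gamma(n)a_n+\delta(n)a_{n-1}.$$
*Here $n^3$ divides $\alpha,\beta,\gamma$, while $n$ divides $\delta$, and $\alpha=-Zp^3n^3+\cdots$. Moreover, for $0\le j<p$ and $n\ge0$,*
$$a_{pn+j}=\alpha_j(n)a_n+\beta_j(n)a_{n-1}\quad\text{with }\alpha_j,\beta_j\in\mathcal C_3\text{ and }n^2\mid\beta_j.\tag{3.6}$$

*Proof.* Let $M_j(n)=\sum_kk^j\binom nk^3$. We claim that $M_j(n)$ and $M_j(n-1)$ both have the form $Af_n+Bf_{n-1}$ with $A,B\in\mathbb Z_p[n]$ of degree at most $j$, where:

- for $M_j(n)$, $n^{\min(j,3)}$ divides $A$ and $B$, and $n^2\mid B$;
- for $M_j(n-1)$, $n^2\mid A$.

By (1.1), the claim for $M_j(n)$ implies the claim for $M_j(n-1)$. We have $M_{j+3}(n)=n^3\sum_k(k+1)^j\binom{n-1}k^3$. The symmetry $k\mapsto n-k$ gives $M_1=nf_n/2$ and $M_2=n^2(f_n+4f_{n-1})/6$. The claim follows by induction.

For $0\le j<p$ we have
$$\binom{N-1}{pk+j}=\binom{n-1}k\Gamma(n,k)\prod_{i=1}^j\Big(\frac N{pk+i}-1\Big).$$
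Hence there are $F_1,F_2\in\mathcal C_3$ with $F_2(0,k)=1$ such that
$$f_N=\sum_k\binom nk^3\Gamma(n,k)^3+N^3\sum_k\binom{n-1}k^3F_1(n,k),\qquad f_{N-1}=\sum_k\binom{n-1}k^3F_2(n,k).$$
Applying the claim to each monomial gives $\alpha,\beta,\gamma,\delta$. The only contribution to the cubic term of $\alpha$ comes from
$$-3Zp^3n\sum_kk(n-k)\binom nk^3=-ZN^3(f_n-2f_{n-1}).$$
Finally, (1.1) gives $a_{N+j}=u_j(N)a_N+N^2v_j(N)a_{N-1}$ with $u_j,v_j\in\mathbb Z_p[[N]]$. This proves (3.6). ∎

**Lemma 3.4.** *There are $c_1,\dots,c_6\in\mathbb Z_p$, independent of $n$, such that*
$$D_2(n)\equiv c_1S_n-ZNa_n+c_2pn^2(a_n+8a_{n-1})\pmod{N^2},$$
$$D_3(n)\equiv c_3S_n+n^2(c_4a_n+c_5a_{n-1})+c_6p^2n^3(a_n+8a_{n-1})\pmod{N^3}.$$

*Proof.* We have
$$D_2(n)=\sum_{k=1}^n\frac{a_{pk}-a_k}{(pk)^2}+\sum_{k=0}^{n-1}\sum_{j=1}^{p-1}\frac{a_{pk+j}}{(pk+j)^2},$$
$$D_3(n)=\sum_{k=1}^n\frac{a_{pk-1}-a_{k-1}}{pk}+\sum_{k=0}^{n-1}\sum_{j=1}^{p-1}\frac{a_{pk+j-1}}{pk+j}.$$
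Insert Lemma 3.3 and shift the index in the terms containing $a_{k-1}$. For $i=1,2$ this gives
$$D_{i+1}(n)=\sum_{k<n}\phi(k)a_k+A(n)a_n+B(n)a_{n-1}\quad\text{with }\phi,A,B\in\mathcal C_i.$$
Here $n^2\mid B$. Also $n^2\mid A+ZN$ if $i=1$, and $n^2\mid A$ if $i=2$.

For $q(k)=k^{j-1}$, the polynomial on the left of (2.12) has leading term $9jk^j$. By induction on $j$,
$$j!\sum_{k<n}k^ja_k=\mu_jS_n+n^2\big(q_j(n-1)a_n+8q_j(n)a_{n-1}\big),$$
with $\mu_j\in\mathbb Z_p$ and $q_j\in\mathbb Z_p[n]$ of degree less than $j$. If $\phi=\sum\phi_jk^j\in\mathcal C_i$, then $\phi_j/j!$ tends to $0$ and is divisible by $p^{\min(j,i+1)}$. Summing over $j$ proves the lemma. ∎

The next two lemmas determine these constants to the precision needed.

**Lemma 3.5.** *We have $D_2(1)\equiv2Zp\pmod{p^2}$ and $D_3(1)\equiv7Zp^2\pmod{p^3}$.*

*Proof.* For $k<p$ we have $p^2\mid t(p,k)$, while $c(p,p)=\frac12\binom{2p}p\equiv1-2Zp^3\pmod{p^4}$. By Lemma 3.1,
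$$D_2(1)\equiv\frac2{p^2}-c(p,p)\Big(h_2(p)+\frac2{p^2}\Big)\equiv2Zp\pmod{p^2}.$$

Also $D_3(1)=\sum_kc(p,k)(O_k-1/p)$, and only $k>p/2$ contributes. We have $O_p-1/p=h_1(2p)-\frac12h_1(p)\equiv-\frac72Zp^2\pmod{p^3}$. For $0<j<p/2$ we have $c(p,p-j)\equiv2p^2/j^2\pmod{p^3}$ and
$$O_{p-j}-\tfrac1p\equiv O_j=H^{(1)}_{2j-1}-\tfrac12H^{(1)}_{j-1}\pmod p.$$
Faulhaber's formula gives $H^{(1)}_{m-1}\equiv-\frac1{2m}-\sum_{i=0}^{(p-3)/2}B_{2i}m^{-2i}\pmod p$ for $0<m<p$. Over $0<j<p/2$, the sum of $j^{-2i-2}$ vanishes modulo $p$ unless $2i=p-3$, and the sum of $j^{-3}$ is $-6Z$ modulo $p$. So for $b=1,2$,
$$\sum_{0<j<p/2}\frac{H^{(1)}_{bj-1}}{j^2}\equiv3Z\Big(\frac1b+\frac{b^2}2\Big)\pmod p.$$
Hence $D_3(1)\equiv\big(-\frac72+2(\frac{15}2-\frac94)\big)Zp^2=7Zp^2$. ∎

**Lemma 3.6.** *Let $n=p^s$ or $2p^s$, and let $o(1)$ denote a quantity tending $p$-adically to $0$ as $s\to\infty$. Then*
$$D_2(n)=o(1),\qquad(-1)^nD_3(n)/N^2=-\tfrac76Z(f_N+4f_{N-1})+o(1).$$

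*Proof.* We use the notation of (2.8). Let $\eta$ be continuous on $\mathbb Z_p$. By (2.11), in a sum of $p$-integral multiples of $t_k\eta(k)$ or $xt_k\eta(k)$ we may replace $\eta(k)$ by $\eta(0)$, with error $o(1)$. In a sum of $p$-integral multiples of $t'_k\eta(k)$ we may replace it by $\eta(-\frac12)$.

Let $\Omega_k$ be one of $1$, $NO_k$, $N^2H_k^{(2)}$. These are $p$-integral for $k\le N$, because $N/j\in\mathbb Z_p$ for $1\le j\le2N$. Put $X_k=\Phi_k\Omega_k$. By (2.8) and (2.9), $X_k-X_{k-1}=u_k+v_{k-1}$, where:

| $\Omega_k$ | $u_k$ | $v_k$ |
|---|---|---|
| $1$ | $(1-\frac32x)t_k$ | $t_k'$ |
| $NO_k$ | $(1-\frac32x)t_k\Omega_k$ | $t_k'(\Omega_k+1)$ |
| $N^2H_k^{(2)}$ | $(1-\frac32x)t_k\Omega_k+(1-\frac N{2k})t_k$ | $t_k'\Omega_k$ |

Put $\mu=\sum v_k=-\sum u_k$. In the first case $\mu=f_{N-1}$. Let $E$ be the continuous function with $E(0)=0$ and $E(k+1)-E(k)=\eta(k)$. Partial summation gives
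$$\sum_kX_k\eta(k)=-\sum_ku_kE(k)-\sum_kv_kE(k+1)=-\mu E(\tfrac12)+o(1).\tag{3.7}$$
If $\eta$ is even, then $E(k)+E(1-k)=\eta(0)$, so $E(\frac12)=\frac12\eta(0)$. If $\eta(-1-k)=\eta(k)$, then $E$ is odd, so $E(\frac12)=\frac12\eta(-\frac12)$. Below, functions given only on $p\mathbb Z_p$ or only on $\mathbb Z_p^\times$ are extended by zero.

Let $\tilde t_k=t(n,k/p)$ if $p\mid k$, and $\tilde t_k=0$ otherwise. By Lemma 3.1,
$$(-1)^nD_2(n)=\sum_k\frac{4k-3N}{2k}\big((t_k-\tilde t_k)H_k^{(2)}+\tilde t_kh_2(k)\big)+\sum_k\frac{2k-N}{2k^3}(t_k-\tilde t_k).$$
The terms with $p\mid k$ are divisible by $N$, by (3.5) and (2.11). Modulo $N$, the others add up to $2\sum^*X_k/k^2$ with $\Omega_k=N^2H_k^{(2)}$. This is $o(1)$ by (3.7).

Now take $\Omega_k=NO_k$, and omit errors $o(1)$. Lemma 3.1 and (3.5) give $(-1)^nD_3(n)/N^2=\Sigma_1+\Sigma_2+\Sigma_3$, where
$$\Sigma_1=\sum_{p\mid k}\big(\tfrac32x-2x^2\big)t_k\frac{h_1(2k)-\frac12h_1(k)}{k^2},\qquad\Sigma_2=\sum_{p\mid k}\big(\tfrac32x-2x^2\big)t_k\Omega_ke(k),$$
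$$\Sigma_3=-\frac2N\sum^*_k\frac{X_k}{k^2}-\frac52\sum^*_k\frac{X_k}{k^3}.$$
Write $\frac32x-2x^2=-2(1-x)^2+2-\frac52x$. Then (3.7) and (2.10) yield
$$\Sigma_1=-\tfrac72Z\Big(f_{N-1}+\sum(2-\tfrac52x)t_k\Big)=-\tfrac76Z(f_N-2f_{N-1}),$$
$$\Sigma_2=-2Z\Big(\mu+\sum(2-\tfrac52x)t_k\Omega_k\Big).$$
By (3.4) and (3.7), $\sum^*X_k/k^3=6Z\mu$. The exact equality in (3.7) gives
$$-\frac1N\sum^*_k\frac{X_k}{k^2}=\sum_kxu_k\frac{h_2(k)}k+\sum_k\frac{(2k+1)v_k}N\cdot\frac{h_2(k+1)}{2k+1}.$$

In the first sum on the right, $xu_k=-\frac32X_k+(\frac32-2x)t_k\Omega_k$. The function $h_2(k)/k$ has value $2Z$ at $0$, and it becomes even after adding $\frac12k^{-3}$ on the units. So it has $E(\frac12)=Z+3Z$, and the first sum is
$$6Z\mu+2Z\sum(\tfrac32-2x)t_k\Omega_k.$$

In the second sum, $(2k+1)v_k/N=X_k+\Phi_k+v_k$ by (2.8). The function $h_2(k+1)/(2k+1)$ is invariant under $k\mapsto-1-k$ and has value $7Z$ at $-\frac12$. So the second sum is $\frac72Z(\mu-f_{N-1})$.

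Altogether,
$$\Sigma_2+\Sigma_3=Z\Big(2\mu+2\sum u_k-7f_{N-1}\Big)=-7Zf_{N-1}.$$
Adding $\Sigma_1$ completes the proof. ∎

*Proof of Theorem* 1.2. For arbitrary $n$, Lemma 3.1, (3.5) and (2.11) give
$$\frac{(-1)^nD_1(n)}{N^2}\equiv2\sum^*_k\frac{\Phi_k}{k^3}-2Z\sum_k(2x-1)t_k\pmod N.$$
By (2.9), (2.11) and (3.4),
$$\sum^*_k\frac{\Phi_k}{k^3}=-\sum_k\big(1-\tfrac32x\big)t_kh_3(k)-\sum_kt_k'h_3(k+1)\equiv6Zf_{N-1}\pmod N.$$
Together with (2.10) and (2.13), this proves (1.9).

By Theorem 1.1, $S_{p^s}$ is a unit. So Lemma 3.6 forces $c_1=c_3=0$ in Lemma 3.4. For $n=p^s$ and $n=2p^s$, the vector $(a_n,a_{n-1})$ is congruent modulo $p$ to $(-2,1)$ and $(10,-2)$ respectively, and these have determinant $-6$. Hence Lemma 3.6 also gives $c_4=-\frac76Zp^2$ and $c_5=\frac{14}3Zp^2$. Finally, Lemma 3.5 gives $6c_2\equiv6c_6\equiv0\pmod p$. This proves (1.10) and (1.11). ∎

## 4. Proof of Theorem 1.3

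Put $x=-1-r$ and $\xi=-1-r'$. Then $x=m+p\xi$ with $m\in\{0,\dots,p-1\}$. The sums in Theorem 1.3 are values of
$$U_n(x)=\sum_{k<n}\binom xkf_k,\qquad V_n(x)=\sum_{k<n}\binom xk^2\binom{2k}k=\sum_l\binom xlb_l,$$
where $b_l=\sum_{k<n}t(l,k)$. The last equality comes from the identity $\binom xk^2=\sum_l\binom xl\binom lk\binom k{l-k}$ of [S13, (2.2)]. For integers $0\le x<n$, both sums equal $g_x:=\sum_k\binom xk^2\binom{2k}k$.

Induction on $n$ shows that
$$(l+1)^2b_{l+1}-(7l^2+7l+2)b_l-8l^2b_{l-1}=\frac{n^2(2n-3l-3)}{l+1}t(l+1,n).\tag{4.1}$$
So $b_l$ satisfies (1.1) modulo $n^2$, as does the sequence $f_0,\dots,f_{n-1},0,0,\dots$. Put $\rho(x)=10x^2+10x+3$ and
$$\mathcal Gy(x)=(x+1)^2y(x+1)-\rho(x)y(x)+9x^2y(x-1).$$
A direct calculation gives
$$\mathcal G\binom xl=l^2\binom x{l-1}-(7l^2+7l+2)\binom xl-8(l+1)^2\binom x{l+1}.$$
Therefore
$$\mathcal GU_n\equiv\mathcal GV_n\equiv0\pmod{n^2}\ \text{ on }\mathbb Z_p,\qquad\mathcal Gg=0.\tag{4.2}$$
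Let $\mathcal T$ be the ring of power series in $\xi$ over $\mathbb Z_p$ whose coefficients tend to $0$.

**Lemma 4.1.** *For $0\le m<p$ there are $A_m,B_m\in\mathcal T$ such that, for both $Y=U$ and $Y=V$, all $n\ge1$ and all $\xi\in\mathbb Z_p$,*
$$Y_N(m+p\xi)\equiv A_m(\xi)Y_n(\xi)+p^2\xi^2B_m(\xi)Y_n(\xi-1)\pmod{N^2}.$$

*Proof. Step 1: construction of $A_m$ and $B_m$.* Let $v_k=\binom\xi k^2\binom{2k}k$. By Lemma 3.2, for $0\le j<p$ the numbers $\binom{m+p\xi}{j+pk}$ and $\binom{2j+2pk}{j+pk}$ are $\binom\xi k$ and $\binom{2k}k$, respectively, times elements of $\mathcal C_3$. Hence $V_N(m+p\xi)=\sum_{k<n}v_kF(\xi,k)$ with $F\in\mathcal C_3$. In particular, $F$ is linear in $p\xi$ and $pk$ modulo $p^2$.

For $i\ge0$, telescoping gives
$$\sum_{k<n}v_k\big(2(2k+1)(\xi-k)^2(k+1)^i-k^{i+3}\big)=n^{i+3}v_n.$$
The polynomials in parentheses, together with $1$, $3k-2\xi$ and $(\xi-k)^2$, comprise one polynomial in $k$ of each degree, all with unit leading coefficient. Expanding $F$ in them, we find $A_m,B_m,C_m\in\mathcal T$ with
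$$V_N(m+p\xi)\equiv A_mV_n(\xi)+p^2\xi^2B_mV_n(\xi-1)+C_mE_n(\xi)\pmod{N^2},\tag{4.3}$$
where $E_n(\xi)=\sum_{k<n}(3k-2\xi)v_k$. Here $A_m$ is linear in $p\xi$ modulo $p^2$. We have $E_n(0)=0$, and induction on $n$ gives
$$E_n(\xi)-E_n(\xi+1)=n\binom{2n}n\binom\xi{n-1}^2.\tag{4.4}$$

For a function $y$, define $\tilde y(m+p\xi)=A_my(\xi)+p^2\xi^2B_my(\xi-1)$. Letting $n=p^s$ and $s\to\infty$ in (4.3) gives $\tilde g=g$. In particular $g_{m+p\xi}\equiv g_mg_\xi\pmod p$. Also $g_{p-1}\equiv S_p\equiv\chi(p)\pmod p$. So for $\varepsilon=p^s$ and $\varepsilon=2p^s$, the vector $(g_\varepsilon,g_{\varepsilon-1})$ is congruent modulo $p$ to $(3,\chi(p)^s)$ and $(15,3\chi(p)^s)$ respectively. Their determinant is a unit. Looking at the terms of lowest order, we obtain:

(∗) *If $a,b\in\mathcal T$ and $a(\varepsilon)g_\varepsilon+b(\varepsilon)g_{\varepsilon-1}=o(\varepsilon^d)$ along both sequences, then $\xi^{d+1}$ divides $a$ and $b$.*

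*Step 2: $C_m=0$.* Eliminate $(\xi+1)^2y(\xi+1)$ and $(\xi-1)^2y(\xi-2)$ from $\mathcal G\tilde y(m+p\xi)$. This writes it as $a(\xi)y(\xi)+b(\xi)y(\xi-1)$, with $a,b\in\mathcal T$, plus a $\mathcal T$-linear combination of $\mathcal Gy(\xi)$ and $\mathcal Gy(\xi-1)$. The case $y=g$ and (∗) show that $a=b=0$. By (4.2) and (4.3), $\mathcal G$ therefore annihilates the function $m+p\xi\mapsto C_m(\xi)E_n(\xi)$ modulo $n^2$.

Take $n=p^s$ and $\xi=n+j$ with $j\ge0$ fixed. By (4.4), $E_n(n+j)/(n\binom{2n}n)\to-1$, and $\binom{2n}n$ is a unit. So $C(m+pj):=C_m(j)$ satisfies $\mathcal GC=0$ on the nonnegative integers, and hence $C=C(0)g$. Since $C(p^s)\to C(0)$ while $g_{p^s}\equiv3\pmod p$, we get $C=0$. This proves the lemma for $V$.

*Step 3: the case $Y=U$.* Insert (3.6) in $U_N(m+p\xi)$ and shift the index in the terms containing $f_{k-1}$. The boundary term is divisible by $N^2$, so
$$U_N(m+p\xi)\equiv\sum_{k<n}\binom\xi k\phi(\xi,k)f_k\pmod{N^2}.$$
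Here $\phi$ is a power series over $\mathbb Z_p$ with coefficients tending to $0$, and it is linear in $p\xi$ and $pk$ modulo $p^2$. Expand it in the falling factorials $(\xi-k)^{\underline i}$, and use $\binom\xi k(\xi-k)^{\underline i}=\xi^{\underline i}\binom{\xi-i}k$. We obtain $\psi_i\in\xi^{\underline i}\,\mathcal T$, tending to $0$, with
$$U_N(m+p\xi)-\tilde U_n(m+p\xi)\equiv\sum_{i\ge0}\psi_i(\xi)U_n(\xi-i)\pmod{N^2}.\tag{4.5}$$
Letting $n=p^s$ and $s\to\infty$ gives
$$\sum_{i=0}^\xi\psi_i(\xi)g_{\xi-i}=0\qquad(\xi=0,1,2,\dots).\tag{4.6}$$
Modulo $p^2$, $\psi_0$ is linear in $p\xi$, $\psi_1$ is a constant multiple of $p\xi$, and the other $\psi_i$ vanish. So (4.6) for $\xi=0,1,2$ shows that every $\psi_i$ lies in $p^2\mathcal T$.

Put $c_{-1}=c_0=0$, and define $d_j$ and $c_{j+1}$ by
$$d_j=(\xi-j)^2c_{j+1}=\psi_j+\rho(\xi-j)c_j-9(\xi-j+1)^2c_{j-1}.$$
For any function $y$, induction on $j$ gives
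$$\sum_{i=0}^j\psi_iy(\xi-i)=\sum_{i=1}^jc_i\,\mathcal Gy(\xi-i)+d_jy(\xi-j)-9(\xi-j)^2c_jy(\xi-j-1).\tag{4.7}$$
We claim that every $c_j$ lies in $p^2\mathcal T$. Assume this up to index $j$. Take $y=g$ and $\xi=j+\varepsilon$, with $\varepsilon$ as in (∗). For fixed $k\ge0$, the recurrence $\mathcal Gg=0$ gives $g_{\varepsilon-1-k}=9^{-k}g_kg_{\varepsilon-1}+o(1)$. Since $\xi-j$ divides $\psi_i$ for $i>j$, and $\psi_i\to0$, there is a constant $\tau$ such that
$$\sum_{i>j}\psi_ig_{\xi-i}=\varepsilon\tau g_{\varepsilon-1}+o(\varepsilon).$$
By (4.6) and (4.7), $d_j(j+\varepsilon)g_\varepsilon+\varepsilon\tau g_{\varepsilon-1}=o(\varepsilon)$. By (∗), $(\xi-j)^2$ divides $d_j$, which proves the claim.

Now take $y=U_n$ and $j=\xi$ in (4.7). By (4.2), the right side of (4.5) is divisible by $p^2n^2$ for every integer $\xi\ge0$. By continuity this holds on $\mathbb Z_p$. ∎

*Proof of Theorem* 1.3. Put
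$$\Delta(\xi)=\xi^2\big(U_n(\xi-1)V_n(\xi)-V_n(\xi-1)U_n(\xi)\big).$$
By (4.2), $\Delta(\xi+1)\equiv9\Delta(\xi)\pmod{n^2}$. Since $\Delta(0)=0$, we have $\Delta\equiv0\pmod{n^2}$ on $\mathbb Z_p$. Lemma 4.1 now gives
$$U_N(x)V_n(\xi)-V_N(x)U_n(\xi)\equiv p^2B_m(\xi)\Delta(\xi)\equiv0\pmod{N^2},$$
which is (1.12).

For (1.13), take $n=p$ in the definition of $b_l$. Then $b_l=f_l$ for $l<p$, and $b_l=0$ for $l>2p-2$. Also $b_{p-1}\equiv1\pmod p$ and $b_p=f_p-\binom{2p}p\equiv0\pmod{p^3}$. For $p\le l\le2p-2$, the right side of (4.1) is divisible by $p^3$. By induction, $b_{p+j}\equiv8p^2f_j^*\pmod{p^3}$ for $0\le j<p$. Lucas' theorem gives $\binom x{p+j}\equiv\xi\binom xj\pmod p$. Therefore
$$V_p(x)-U_p(x)\equiv8p^2\xi\sum_{j<p}\binom xjf_j^*\pmod{p^3},$$
which is (1.13). ∎

## References

[B] F. Beukers, *Some congruences for the Apéry numbers*, J. Number Theory 21 (1985), 141–155.

[BV] F. Beukers and M. Vlasenko, *Dwork crystals I*, Int. Math. Res. Not. (2021), 8807–8844.

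[G] V. J. W. Guo, *Proof of two conjectures of Z.-W. Sun on congruences for Franel numbers*, arXiv:1201.0617.

[L] J.-C. Liu, *On two congruences involving Franel numbers*, arXiv:2002.03650.

[M] G.-S. Mao, *On two congruences involving Apéry and Franel numbers*, arXiv:2003.10206.

[R] A. M. Robert, *A Course in $p$-adic Analysis*, Springer, 2000.

[Sb] A. Straub, *Gessel–Lucas congruences for sporadic sequences*, arXiv:2301.12248.

[SSZ] N. Strauss, J. Shallit and D. Zagier, *Some strange 3-adic identities*, Amer. Math. Monthly 99 (1992), 66–69.

[St] V. Strehl, *Binomial identities – combinatorial and algorithmic aspects*, Discrete Math. 136 (1994), 309–346.

[S13] Z.-W. Sun, *Congruences for Franel numbers*, Adv. in Appl. Math. 51 (2013), 524–535.

[S19] Z.-W. Sun, *Open conjectures on congruences*, Nanjing Univ. J. Math. Biquarterly 36 (2019), 1–99.

[WZ] R.-H. Wang and M. X. X. Zhong, *Polynomial reduction for holonomic sequences and applications in $\pi$-series and congruences*, arXiv:2205.11129.

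[W] L. C. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.

[Z] Y. Zhang, *Three supercongruences for Apéry numbers or Franel numbers*, arXiv:2103.05830.

[ZP] Y. Zhang and H. Pan, *On the Atkin and Swinnerton-Dyer type congruences for some truncated hypergeometric ${}_1F_0$ series*, arXiv:1810.09370.
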